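\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HY}{\mathrm{HY}}
\newcommand{\oHHH}{\overline{\mathrm{HHH}}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\xin}{x^{\mathrm{in}}}
\newcommand{\xout}{x^{\mathrm{out}}}

\title[A short proof of the symmetry]{A short proof of the symmetry in
Khovanov-Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

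\begin{document}

\begin{abstract}
We prove the hard Lefschetz theorem for $y$-ified link homology, and with it the
Dunfield-Gukov-Rasmussen symmetry for knots, by the skein induction which computes
the HOMFLY-PT polynomial. The third term of the skein triangle is expressed through
the smoothed link, and Markov stabilization is handled by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY-PT polynomial of a knot is unchanged by the substitution
$q\mapsto q^{-1}$. Dunfield, Gukov and Rasmussen \cite{DGR} predicted that this
symmetry is already present in the reduced triply graded homology $\oHHH$ of
Khovanov and Rozansky \cite{KR,Kh}. Their conjecture is now a theorem. Throughout
the paper, $i$, $j$ and $k$ refer to the Hochschild, quantum and homological
gradings.

\begin{theorem}\label{thm:symmetry}
For every knot $K$ and all $i,j,k$ we have
\[
\dim\oHHH_{i,-2j,k}(K)=\dim\oHHH_{i,2j,k+2j}(K).
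\]
\end{theorem}

Oblomkov and Rozansky \cite{OR} proved this by means of matrix factorizations and
Hilbert schemes, and Galashin and Lam \cite{GL} treated a family of knots using
Koszul duality. Gorsky, Hogancamp and Mellit \cite{GHM}, guided by \cite{Mellit},
then found an algebraic proof. They deduced the symmetry from a stronger statement
about an operator $F$ (their $F_2$) on the $y$-ified homology $\HY$ of \cite{GH},
which holds for links with any number of components.

\begin{theorem}\label{thm:lefschetz}
For every braid $\beta$, all $i,k$ and all $j\ge0$, the map
\[
F^j:\HY_{i,-2j,k}(\beta)\to\HY_{i,2j,k+2j}(\beta)
\]
is an isomorphism.
\end{theorem}

These are Theorems 1.2 and 1.11 of \cite{GHM}, and our purpose is to give a shorter
proof of both. From link homology we quote two facts: Rouquier complexes satisfy the
braid relations, and $\HY$ is a link invariant as a graded vector space (Theorems
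\ref{thm:rouquier} and \ref{thm:GH}). Neither involves $F$. No result of \cite{GHM}
is assumed.

\subsection{The operator $F$}

Choose a base point on a component $\gamma$ of the closed braid, and let $x_\gamma$
be the variable at this point. Going once around $\gamma$, we meet a sequence of
dot-sliding homotopies $\xi_{p_1},\dots,\xi_{p_m}$, one for each passage through a
crossing. The differential and the operator are
\[
D=d+\sum_\gamma y_\gamma\sum_s\xi_{p_s},\qquad
F=\sum_\gamma\Big(2x_\gamma\frac{\partial}{\partial y_\gamma}
+\sum_{s<t}\xi_{p_s}\xi_{p_t}\Big).
\]
This is the operator of \cite{GHM}, written along components instead of strands
(Remark \ref{rem:compare}). In this form one can see what happens to it when a
crossing is smoothed.

\begin{example}
For the trefoil $\sigma_1^3$, with homotopies $\chi_1,\chi_2,\chi_3$ at the three
crossings, the sequence is $\chi_1,-\chi_2,\chi_3,-\chi_1,\chi_2,-\chi_3$. Hence
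$D=d$ and $F=2x\,\partial/\partial y+2(\chi_1\chi_3-\chi_1\chi_2-\chi_2\chi_3)$.
\end{example}

\subsection{Skein induction}

The idea of carrying the Lefschetz property through a skein triangle by the five
lemma belongs to \cite{GHM}; for the triangle itself see also \cite{GH,GM}. In
\cite{GHM} each crossing change leaves a Koszul factor behind. The factors
accumulate, and their products are classified in terms of surfaces and then computed.
The reduction also requires the Markov invariance of $F$, which is obtained from a
homotopy theory of modules over a dg algebra with a coproduct. We replace all of this
by two observations.

First, the Koszul factor can be removed as soon as it appears. Let $\beta_0$ be the
braid obtained by smoothing a crossing. The third term of the triangle, together with
its operator $F$, is either $\HY(\beta_0)$ or the homology of a Koszul complex on two
elements over the complex of $\beta_0$, and these two elements span the standard
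representation of $\mathfrak{sl}_2$ (Proposition \ref{prop:third}). So the induction
never leaves the class of ordinary braids. The division into two cases is familiar
from the skein sequences in \cite{OS,Ras}.

Second, we do not need Markov isomorphisms that commute with $F$. At a stabilizing
crossing the graded dimensions force the skein triangle to be a short exact sequence,
and this is enough to transfer the Lefschetz property (Proposition
\ref{prop:stabilization}).

The other results of \cite{GHM}, on the higher operators $F_k$ and on the topological
invariance of these operators, are neither needed nor reproved here.

\subsection{Structure of the paper}

Section \ref{sec:linear} contains the linear algebra. In Section \ref{sec:operator}
we define $F$ and show that it respects the braid relations. The two observations
above are proved in Section \ref{sec:skein}, and Theorems \ref{thm:symmetry} and
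\ref{thm:lefschetz} in Section \ref{sec:proof}.

\section{Lefschetz operators}\label{sec:linear}

\subsection{Basic definitions}

We work over $\C$. Differentials have degree $(0,0,-1)$, signs are governed by the
homological degree, and $[\ ,\ ]$ is the supercommutator. We will use two elementary
facts about complexes.
\begin{enumerate}
\item[(C1)] If $N=N'\oplus N''$ as a graded space and the component $N'\to N''$ of
the differential $D$ is bijective, then $N$ is acyclic. Indeed, $N=N'\oplus DN'$ and
$D$ is injective on $N'$.
\item[(C2)] Let $C$ be bounded in homological degree, and let $y$ be a finite set of
variables of homological degree $-2$. The filtration of $C[y]$ by powers of the ideal
$(y)$ is finite in each homological degree. Hence a $\C[y]$-linear chain map between
$\C[y]$-linear complexes of this form is a quasi-isomorphism if it is one modulo
$(y)$.
\end{enumerate}

\begin{definition}
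Let $V=\bigoplus V_{i,j,k}$ be concentrated in even quantum degrees, and let $F$ be
an operator of degree $(0,4,2)$. We call $V$ \emph{Lefschetz} if
$F^j:V_{i,-2j,k}\to V_{i,2j,k+2j}$ is bijective for all $i,k$ and all $j\ge0$. A
complex with a chain endomorphism $F$ is Lefschetz if its homology is.
\end{definition}

Shifts of the Hochschild and homological gradings do not affect this condition. The
operator $F$ preserves $i$ and $j-2k$, and whenever we use the definition the
subspaces with fixed $i$ and $j-2k$ will be finite-dimensional. By the usual
primitive decomposition, $V$ is then Lefschetz if and only if it is a direct sum of
finite-dimensional representations of $\mathfrak{sl}_2$, with $F$ as the raising
operator and half the quantum degree as the weight. In particular, tensor products of
Lefschetz spaces are Lefschetz.

\begin{example}\label{ex:poly}
Let $\deg x=(0,2,0)$ and $\deg y=(0,-2,-2)$. With $F=2x\,\partial/\partial y$, the
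space $\C[x,y]$ is the symmetric algebra of the standard representation, so it is
Lefschetz.
\end{example}

\begin{lemma}\label{lem:five}
Suppose that the maps in an exact triangle $V'\to V\to V''\to V'$ are homogeneous,
preserve the quantum degree and commute with $F$. If two of the three spaces are
Lefschetz, then so is the third.
\end{lemma}

\begin{proof}
The operator $F^j$ maps the long exact sequence in quantum degree $-2j$ to the one in
quantum degree $2j$. Apply the five lemma.
\end{proof}

\subsection{Koszul complexes}

Let $(C,D)$ be a complex with a chain endomorphism $F$. Let $X$ and $Y$ be commuting
chain endomorphisms of degrees $(0,2,0)$ and $(0,-2,-2)$ such that $[F,X]=0$ and
$[F,Y]=2X$. Take odd variables $\eta$ and $\zeta$ of degrees $(0,2,1)$ and
$(0,-2,-1)$, and set
\[
\Kos(C;X,Y)=\Lambda(\eta,\zeta)\otimes C,\qquad
\widehat D=D+X\partial_\eta+Y\partial_\zeta,\qquad
\widehat F=F+2\eta\partial_\zeta.
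\]
Then $[\widehat D,\widehat F]=[Y,F]\partial_\zeta+2X\partial_\zeta=0$. If $Y$ is
injective on $C$, then by (C1) the quotient map which sets $\zeta=Y=0$ is a
quasi-isomorphism
\begin{equation}\label{eq:quotient}
\Kos(C;X,Y)\to\big(\Lambda(\eta)\otimes C/YC,\ D+X\partial_\eta\big).
\end{equation}

\begin{lemma}\label{lem:koszul}
If $C$ is Lefschetz, then so is $\Kos(C;X,Y)$.
\end{lemma}

\begin{proof}
Both $\widehat D$ and $\widehat F$ preserve the increasing filtration by degree in
$\eta,\zeta$. The graded pieces are $C$, $\langle\zeta,\eta\rangle\otimes C$ and
$\eta\zeta\,C$. They are Lefschetz, because $\eta\zeta$ has quantum degree zero and
$2\eta\partial_\zeta$ makes $\langle\zeta,\eta\rangle$ the standard representation.
Now apply Lemma \ref{lem:five} twice.
\end{proof}

\section{The operator $F$}\label{sec:operator}

\subsection{Rouquier complexes}

Let $R=\C[x_1,\dots,x_n]$, with the variables in quantum degree $2$. On an
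$R$-bimodule, $x_r$ and $x_r'$ denote the left and right actions, and the shift $(1)$
lowers quantum degrees by one. Put $B_r=R\otimes_{R^{(r\ r+1)}}R$. In $B_r$ we have
$(x_r-x_r')(x_r-x_{r+1}')=0$, so there are bimodule maps
\[
b:B_r\to R,\quad 1\mapsto1,\qquad\qquad b^*:R\to B_r,\quad 1\mapsto x_r-x_{r+1}'.
\]
Both $bb^*$ and $b^*b$ are multiplication by $x_r-x'_{r+1}$.

By a \emph{crossing} in position $r$ we mean one of the following two-term complexes,
or the sum $K_r\oplus Z_r$. Each is equipped with a bimodule map $\chi$ of degree
$(0,2,1)$, going in the direction opposite to $d$.
\[
\begin{array}{c|c|c|c|c}
 & \text{terms} & \text{homological degrees} & d & \chi\\ \hline
T_r & B_r(1)\to R(1) & 0,\ -1 & b & b^*\\
T_r^{-1} & R(-1)\to B_r(1) & 1,\ 0 & b^* & b\\
K_r & R(-1)\to R(1) & 1,\ 0 & x_r-x_{r+1} & 1\\
Z_r & B_r(1)\to B_r(1) & 1,\ 0 & 1 & x_r-x_{r+1}'
\end{array}
\]
On every crossing we have $\chi^2=0$, $x_s=x_s'$ for $s\ne r,r+1$, and
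\begin{equation}\label{eq:crossing}
x_r+x_{r+1}=x_r'+x_{r+1}',\qquad [d,\chi]=x_r-x_{r+1}',\qquad (x_r-x_r')\chi=0.
\end{equation}

A \emph{diagram} is a finite sequence of crossings, and $T$ denotes their tensor
product over $R$. A braid word $\beta$ gives a diagram by
$\sigma_r^{\pm1}\mapsto T_r^{\pm1}$, and then $T=T_\beta$ is its Rouquier complex.

\begin{theorem}[\cite{Rouquier}]\label{thm:rouquier}
Words which represent the same braid have homotopy equivalent Rouquier complexes. In
particular, $T_\beta$ is invertible in the homotopy category of graded bimodules.
\end{theorem}

Let $\HH(T)$ be the complex obtained by applying Hochschild cohomology to each term
of $T$. As in \cite{GHM}, the quantum grading is normalized so that
$\HH(R)=R\otimes\Lambda(\theta_1,\dots,\theta_n)$ with $\deg\theta_r=(1,0,0)$. Every
bimodule endomorphism of $T$ acts on $\HH(T)$, and there $x_r=x_r'$.

\subsection{Paths}

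Draw a diagram as a braid, oriented from the first tensor factor to the last. Each
edge $e$ carries a variable $x_e$, which acts on $T$ between two consecutive factors
or at one of the ends. On $\HH(T)$ these variables are attached to the edges of the
closed diagram.

There are two \emph{passages} through a crossing in position $r$. We put $\xi_p=\chi$
for the passage $p$ from position $r$ to $r+1$, and $\xi_{\bar p}=-\chi$ for the
passage $\bar p$ from $r+1$ to $r$. These operators act on $T$ with the Koszul sign
rule, so they anticommute, square to zero and commute with all $x_e$. Write $\xin_p$
and $\xout_p$ for the variables just before and just after a passage. Then
\eqref{eq:crossing} gives
\begin{equation}\label{eq:passage}
[d,\xi_p]=\xin_p-\xout_p,\qquad
\sum_{\text{all passages }p}(\xin_p+\xout_p)\,\xi_p=0.
\end{equation}
Indeed, one crossing contributes
$(x_r+x'_{r+1}-x_{r+1}-x_r')\chi=2(x_r-x_r')\chi=0$ to the sum.

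For a path $P$ which follows the closed diagram through the passages
$p_1,\dots,p_m$, set
\[
\xi_P=\sum_s\xi_{p_s},\qquad u_P=\sum_{s<t}\xi_{p_s}\xi_{p_t}.
\]
Then $\xi_P^2=0$, and for a concatenation of paths we have
\begin{equation}\label{eq:concat}
\xi_{PQ}=\xi_P+\xi_Q,\qquad u_{PQ}=u_P+u_Q+\xi_P\xi_Q.
\end{equation}

\begin{lemma}
If $P$ runs from the edge $e$ to the edge $f$, then on $\HH(T)$
\begin{equation}\label{eq:path}
[d,\xi_P]=x_e-x_f,\qquad
[d,u_P]=(x_e+x_f)\xi_P-\sum_{p\in P}(\xin_p+\xout_p)\xi_p.
\end{equation}
If $P$ does not use the closing arcs, the same is true on $T$.
\end{lemma}

\begin{proof}
The first sum telescopes. In $[d,u_P]$, the passages before $p$ contribute
$x_e-\xin_p$ to the coefficient of $\xi_p$, and those after $p$ contribute
$x_f-\xout_p$.
\end{proof}

\subsection{$y$-ification}

Suppose that the closed diagram has $c$ components. Choose a base edge on each
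component $\gamma$, let $x_\gamma$ be its variable, and regard $\gamma$ as a closed
path starting there. Introduce variables $y_\gamma$ of degree $(0,-2,-2)$ and write
$\partial_\gamma=\partial/\partial y_\gamma$.

\begin{definition}
The $y$-ified complex of the diagram is $\CY=\HH(T)[(y_\gamma)_\gamma](c-n)$, with
\[
D=d+\sum_\gamma y_\gamma\xi_\gamma,\qquad
F=\sum_\gamma\big(u_\gamma+2x_\gamma\partial_\gamma\big).
\]
For a braid word $\beta$ we denote it by $\CY(\beta)$, and its homology by
$\HY(\beta)$.
\end{definition}

By \eqref{eq:passage} and \eqref{eq:path} we have $[d,\xi_\gamma]=0$ and
$[d,\sum u_\gamma]=\sum2x_\gamma\xi_\gamma$. Since $[D,\partial_\gamma]=-\xi_\gamma$,
it follows that $D^2=0$ and $[D,F]=0$. Moreover,
\begin{equation}\label{eq:Fxy}
[F,x_e]=0,\qquad [F,y_\gamma]=2x_\gamma.
\end{equation}
The quantum degrees in $\CY$ are even, because each crossing lives in odd degrees and
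the number of crossings has the parity of $n-c$. The finiteness condition of Section
\ref{sec:linear} holds because $\CY$ is finitely generated over the variables $x_r$
and $y_\gamma$, each of which raises $j-2k$ by $2$.

We will modify $F$ by homotopies using the following consequence of \eqref{eq:path}.
For a path $P$ from $e$ to $f$ and any component $\gamma$,
\begin{equation}\label{eq:homotopy}
[D,\xi_P\partial_\gamma]=(x_e-x_f)\partial_\gamma+\xi_P\xi_\gamma.
\end{equation}

\begin{lemma}\label{lem:base}
The action of $F$ on the homology of $\CY$ does not depend on the base edges.
\end{lemma}

\begin{proof}
Write $\gamma=PQ$, where $P$ runs from the old base edge $e$ to the new one $f$. By
\eqref{eq:concat}, $u_{PQ}-u_{QP}=2\xi_P\xi_Q=2\xi_P\xi_\gamma$. So the two versions
of $F$ differ by $2[D,\xi_P\partial_\gamma]$.
\end{proof}

The space $\HY(\beta)$ is the $y$-ified homology of Gorsky and Hogancamp, who proved
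that it is a link invariant up to an explicit shift of gradings. We need only the
following case, stated in our conventions.

\begin{theorem}[{\cite[Theorem 1.1 and Section 1.6]{GH}}]\label{thm:GH}
Let $\beta'=\beta_1\beta_2$ be a braid word on $n-1$ strands, and consider the words
$\beta_\pm=\beta_1\sigma_{n-1}^{\pm1}\beta_2$ on $n$ strands. Then
\[
\dim\HY_{i,j,k-1}(\beta_+)=\dim\HY_{i,j,k}(\beta')=\dim\HY_{i+1,j,k}(\beta_-).
\]
\end{theorem}

\subsection{Braid relations}

The next proof uses the rigidity of Rouquier complexes, in the same way as the
uniqueness statements in \cite{GH} and \cite[Lemma 4.2]{GHM}.

\begin{proposition}\label{prop:braid}
If two words $\beta$ and $\tilde\beta$ represent the same braid, then there is a
graded isomorphism $\HY(\beta)\cong\HY(\tilde\beta)$ which commutes with $F$.
\end{proposition}

\begin{proof}
We first lift $D$ and $F$ to the level of bimodules. Let $\tau_r$ be the strand
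starting in position $r$, let $w(r)$ be the position where it ends, and put
$\xi_r=\xi_{\tau_r}$ and $\delta_r=x_r-x'_{w(r)}$. Place the base edges at the
beginning of the braid, in the same positions for both words. Write $s\prec r$ if
$\tau_s$ precedes $\tau_r$ on the same component. By \eqref{eq:concat}, the operator
$\sum u_\gamma$ is induced by the endomorphism
\begin{equation}\label{eq:u}
u=\sum_r u_{\tau_r}+\sum_{s\prec r}\xi_s\xi_r
\end{equation}
of $T=T_\beta$. By \eqref{eq:passage} and \eqref{eq:path},
\[
[d,u]=\sum_r\lambda_r\xi_r,\qquad
\lambda_r=x_r+x'_{w(r)}+\sum_{s\prec r}\delta_s-\sum_{s\succ r}\delta_s.
\]
On $T[y_1,\dots,y_n]$ define $\Delta=d+\sum y_r\xi_r$ and
$\Phi=u+\sum\lambda_r\,\partial/\partial y_r$. Then $\Delta^2=\sum y_r\delta_r$ and
$[\Delta,\Phi]=0$. After we apply $\HH$, the sums in $\lambda_r$ telescope to give
$\lambda_r=2x_\gamma$, where $\gamma$ is the component containing $\tau_r$. Hence
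$\Phi$ descends to the quotient which identifies the $y_r$ along each component, and
on this quotient $\Delta$ and $\Phi$ become $D$ and $F$.

Define $\tilde T,\tilde\Delta,\tilde\Phi$ in the same way for $\tilde\beta$. The
polynomials $\delta_r$ and $\lambda_r$ are the same for both words. In particular,
$f\mapsto\tilde\Delta f-(-1)^{|f|}f\Delta$ is a differential on
\[
\CH=\Hom_{R\otimes R}(T,\tilde T)[y_1,\dots,y_n].
\]
By Theorem \ref{thm:rouquier}, the homology of $\Hom_{R\otimes R}(T,\tilde T)$ is
$R$, in homological degree zero. So the associated graded of $\CH$ for the filtration
in (C2) has homology $R[y_1,\dots,y_n]$, which lies in even nonpositive homological
degrees. It follows that $H_{-1}((y)\CH)=0$ and $H_2(\CH)=0$.

By the first equality, a homotopy equivalence $T\to\tilde T$ lifts to a cycle
$f\in\CH$ of degree zero. The operator $\tilde\Phi f-f\Phi$ commutes with all $y_r$,
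because $[\Phi,y_r]$ and $[\tilde\Phi,y_r]$ both equal $\lambda_r$. It is therefore a
cycle of homological degree $2$ in $\CH$, and by the second equality it is a
boundary. Now apply $\HH$ and identify the $y_r$ along each component. We get a chain
map $\CY(\beta)\to\CY(\tilde\beta)$ which commutes with $F$ up to homotopy, and it is
a quasi-isomorphism by (C2).
\end{proof}

\begin{remark}\label{rem:compare}
The first sum in \eqref{eq:u} is the element $u_2$ of \cite[Theorem 1.6]{GHM}. The
second is the correction used in \cite[Section 5.3]{GHM} to pass from strands to
components. Thus $F$ is the operator $F_2$ of \cite[Theorem 1.10]{GHM}. The passage
to components is necessary: as Popovi\'c \cite{Pop} points out, the uncorrected
operator does not descend to the quotient which identifies the $y_r$. Sano
\cite{Sano} constructs the corresponding operator for closed braids explicitly in
Khovanov homology.
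\end{remark}

\section{The skein relation}\label{sec:skein}

Fix words $\beta_\pm=\beta_1\sigma_r^{\pm1}\beta_2$ and $\beta_0=\beta_1\beta_2$ on
$n$ strands, and let $c$ be the number of components in the closure of $\beta_\pm$.
Let $\CY_K$ be the $y$-ified complex of the diagram in which the distinguished
crossing is replaced by $K_r$.

\subsection{The exact triangle}

\begin{lemma}\label{lem:triangle}
There is a long exact sequence, whose maps commute with $F$,
\[
\cdots\to\HY_{i,j,k}(\beta_-)\to H_{i,j,k}(\CY_K)\to\HY_{i,j,k-1}(\beta_+)
\to\HY_{i,j,k-1}(\beta_-)\to\cdots.
\]
\end{lemma}

\begin{proof}
Let $T_r'$ be $T_r$ placed in homological degrees $1,0$. The diagram
\[
\begin{tikzcd}[column sep=large]
R(-1)\arrow{r}{(1,\,b^*)}\arrow{d}{b^*}
 & R(-1)\oplus B_r(1)\arrow{r}{(b^*,\,-1)}\arrow{d}{bb^*\oplus1}
 & B_r(1)\arrow{d}{b}\\
B_r(1)\arrow{r}{(b,\,1)}
 & R(1)\oplus B_r(1)\arrow{r}{(1,\,-b)}
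 & R(1)
\end{tikzcd}
\]
commutes and has split exact rows. It also commutes when the vertical arrows are
replaced by the upward maps $\chi$, which are $b$, $1\oplus b^*b$ and $b^*$. So it is
a termwise split exact sequence $0\to T_r^{-1}\to K_r\oplus Z_r\to T_r'\to0$
compatible with $\chi$.

Tensor it with $T_{\beta_1}$ and $T_{\beta_2}$ and apply $\HH$. The sequence stays
exact, and its maps commute with $d$ and with all $x_e$ and $\xi_p$. It therefore
gives a short exact sequence of $y$-ified complexes compatible with $F$. The summand
coming from $Z_r$ is acyclic by (C2), since $Z_r$ is contractible. Using $T_r'$ in
place of $T_r$ only shifts the homological degree, because the change in Koszul signs
is undone by the operator $(-1)^k$ on $T_{\beta_2}$.
\end{proof}

\subsection{The third term}

We identify $K_r$ with $\Lambda(\eta)\otimes R(1)$, so that
$d=(x_r-x_{r+1})\partial_\eta$ and $\chi$ is multiplication by $\eta$. Let $z_1$ and
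$z_2$ be the variables in positions $r$ and $r+1$ at the distinguished crossing. They
are the same before and after $K_r$, and they are also edge variables of $\beta_0$.
Thus
\[
\HH(T_{\beta_1}\otimes_RK_r\otimes_RT_{\beta_2})
=\Lambda(\eta)\otimes\HH(T_{\beta_0})(1),
\]
with differential $d_0+(z_1-z_2)\partial_\eta$, where $d_0$ is the differential of
$\HH(T_{\beta_0})$. The passage $p$ leads from $z_1$ to $z_2$ and has $\xi_p=\eta$,
while $\bar p$ leads from $z_2$ to $z_1$ and has $\xi_{\bar p}=-\eta$. Let $P$ and
$Q$ be the paths which leave the distinguished crossing in positions $r$ and $r+1$
respectively, and stop when they first return to it.

\begin{proposition}\label{prop:third}
There are isomorphisms as follows, which commute with $F$.
\begin{enumerate}
\item[(a)] If $p$ and $\bar p$ lie on different components, then
\[
H_{i,j,k}(\CY_K)\cong\HY_{i,j,k-1}(\beta_0).
\]
\item[(b)] If they lie on the same component, then $P$ and $Q$ are components of the
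closure of $\beta_0$, based at $z_1$ and $z_2$, and
\[
H_{i,j,k}(\CY_K)\cong H_{i,j,k}\big(\Kos(\CY(\beta_0);\,z_1-z_2,\,y_P-y_Q)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The components which avoid the distinguished crossing contribute the same terms for
$\CY_K$ as for $\CY(\beta_0)$. Let $F_*$ be their contribution to $F$, and let $D_*$
be the sum of $d_0$ and their contribution to $D$. By Lemma \ref{lem:base} we are
free to choose the base edges.

(a) The two remaining components are $\gamma=P\bar p$ and $\gamma'=pQ$, both based at
$z_1$. In the closure of $\beta_0$ they merge into the component $PQ$. On $\CY_K$ we
have
\[
D=D_*+(z_1-z_2)\partial_\eta+y_\gamma(\xi_P-\eta)+y_{\gamma'}(\xi_Q+\eta).
\]
Since $u_\gamma=u_P-\xi_P\eta$ and $u_{\gamma'}=u_Q+\eta\xi_Q$, we get
$u_\gamma+u_{\gamma'}+\xi_\gamma\xi_{\gamma'}=u_{PQ}$. By \eqref{eq:homotopy},
\begin{equation}\label{eq:merge}
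F+[D,\xi_\gamma\partial_{\gamma'}]
=F_*+u_{PQ}+2z_1(\partial_\gamma+\partial_{\gamma'}).
\end{equation}
Let $N'$ be the part of $\CY_K$ of degree zero in $\eta$, and let
$N=N'\oplus(y_{\gamma'}-y_\gamma)\eta N'$. This is a subcomplex, and it is acyclic by
(C1). The operator \eqref{eq:merge} preserves $N$. The quotient $\CY_K/N$ is obtained
by taking the coefficient of $\eta$ and setting $y_\gamma=y_{\gamma'}$. It is a
shifted copy of $\CY(\beta_0)$, on which \eqref{eq:merge} induces $F$. The generator
$\eta$ of $K_r$ has homological degree $1$ and spans $R(-1)$. So the total quantum
shift is $(c-1-n)$, which is the shift in the definition of $\CY(\beta_0)$.

(b) The remaining component is $\gamma=PpQ\bar p$, based at $z_1$. By
\eqref{eq:concat} we have $\xi_\gamma=\xi_P+\xi_Q$ and
$u_\gamma=u_P+u_Q+\xi_P\xi_Q+2\eta\xi_Q$. By \eqref{eq:homotopy} we have
$[D,\xi_P\partial_\gamma]=\xi_P\xi_Q$. Therefore on $\CY_K$
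\begin{align}
D&=D_*+y_\gamma(\xi_P+\xi_Q)+(z_1-z_2)\partial_\eta,\notag\\
F-[D,\xi_P\partial_\gamma]&=F_*+u_P+u_Q+2\eta\xi_Q+2z_1\partial_\gamma.
\label{eq:split}
\end{align}
The Koszul complex in the statement is defined because of \eqref{eq:Fxy}, and on it
\begin{align*}
\widehat D&=D_*+y_P\xi_P+y_Q\xi_Q+(z_1-z_2)\partial_\eta+(y_P-y_Q)\partial_\zeta,\\
\widehat F&=F_*+u_P+u_Q+2z_1\partial_P+2z_2\partial_Q+2\eta\partial_\zeta.
\end{align*}
Since
$[\widehat D,\eta\partial_Q]=(z_1-z_2)\partial_Q+\eta\xi_Q-\eta\partial_\zeta$, we
obtain
\begin{equation}\label{eq:split2}
\widehat F+2[\widehat D,\eta\partial_Q]
=F_*+u_P+u_Q+2\eta\xi_Q+2z_1(\partial_P+\partial_Q).
\end{equation}
The quasi-isomorphism \eqref{eq:quotient} sets $\zeta=0$ and $y_P=y_Q=y_\gamma$. Its
target is $\CY_K$, since both carry the quantum shift $(c+1-n)$, and it intertwines
\eqref{eq:split2} with \eqref{eq:split}.
\end{proof}

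\begin{corollary}\label{cor:crossing}
Suppose that $\HY(\beta_0)$ is Lefschetz. Then $\HY(\beta_+)$ is Lefschetz if and
only if $\HY(\beta_-)$ is.
\end{corollary}

\begin{proof}
The complex $\CY_K$ is Lefschetz by Proposition \ref{prop:third} and Lemma
\ref{lem:koszul}. Apply Lemma \ref{lem:five} to the sequence of Lemma
\ref{lem:triangle}.
\end{proof}

\subsection{Stabilization}

\begin{proposition}\label{prop:stabilization}
Suppose that $r=n-1$ and that $\beta_1,\beta_2$ do not involve
$\sigma_{n-1}^{\pm1}$. Let $\beta'$ be the word $\beta_1\beta_2$ on $n-1$ strands. If
$\HY(\beta')$ is Lefschetz, then so are $\HY(\beta_0)$, $\HY(\beta_+)$ and
$\HY(\beta_-)$.
\end{proposition}

\begin{proof}
Here we are in case (b), the path $Q$ has no passages, and $z_2=x_n$. By the
K\"unneth formula,
\[
\CY(\beta_0)=\CY(\beta')\otimes\C[z_2,y_Q]\otimes\Lambda(\theta_n),
\]
and the last strand contributes $2z_2\partial_Q$ to $F$. So $\HY(\beta_0)$ is
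Lefschetz by Example \ref{ex:poly}.

In the same way,
$\CY_K=\Lambda(\eta)\otimes\CY(\beta')\otimes\C[z_2]\otimes\Lambda(\theta_n)$. As
$\xi_Q=u_Q=0$, its operator $F$ is that of $\CY(\beta')$, and its differential is
that of $\CY(\beta')$ plus $(z_1-z_2)\partial_\eta$. Setting $\eta=0$ and $z_2=z_1$
is a quasi-isomorphism by (C1), and it commutes with $F$. Hence
$H(\CY_K)\cong\HY(\beta')\otimes\Lambda(\theta_n)$ is Lefschetz. Furthermore, Theorem
\ref{thm:GH} gives
\begin{align*}
\dim H_{i,j,k}(\CY_K)&=\dim\HY_{i-1,j,k}(\beta')+\dim\HY_{i,j,k}(\beta')\\
&=\dim\HY_{i,j,k}(\beta_-)+\dim\HY_{i,j,k-1}(\beta_+).
\end{align*}
So the sequence of Lemma \ref{lem:triangle} breaks into short exact sequences
\[
0\to\HY_{i,j,k}(\beta_-)\to H_{i,j,k}(\CY_K)\to\HY_{i,j,k-1}(\beta_+)\to0.
\]
It follows that the map $F^j:\HY_{i,-2j,k}\to\HY_{i,2j,k+2j}$ is injective for
$\beta_-$ and surjective for $\beta_+$. In both cases its source and target have the
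same finite dimension, by Theorem \ref{thm:GH} and the assumption on $\beta'$. Hence
it is bijective.
\end{proof}

\section{Hard Lefschetz and symmetry}\label{sec:proof}

\subsection{Links}

The induction rests on a classical lemma from the construction of the Markov trace on
Hecke algebras \cite{Jones}. We include its proof.

\begin{lemma}\label{lem:word}
Every positive word in $\sigma_1,\dots,\sigma_m$ represents the same braid as a
positive word of the same length, in the same letters, which either has a subword
$\sigma_r\sigma_r$ or contains $\sigma_m$ at most once.
\end{lemma}

\begin{proof}
We use induction on $m$, and then on the number of letters $\sigma_m$. The case $m=1$
is clear. If $\sigma_m$ occurs at least twice, there is a subword $\sigma_mv\sigma_m$
with $v$ a word in $\sigma_1,\dots,\sigma_{m-1}$. Rewrite $v$ using the lemma for
$m-1$. If $v$ now has a subword $\sigma_r\sigma_r$, we are done. If $v$ does not
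contain $\sigma_{m-1}$, then $\sigma_mv\sigma_m=v\sigma_m\sigma_m$. Otherwise
$v=v'\sigma_{m-1}v''$, where $v'$ and $v''$ commute with $\sigma_m$. Then
$\sigma_mv\sigma_m=v'\sigma_{m-1}\sigma_m\sigma_{m-1}v''$, which has fewer letters
$\sigma_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
We use induction on the number $n$ of strands, and then on the length of the word
$\beta$. For $n=1$ we have $\HY(\beta)=\C[x,y]\otimes\Lambda(\theta)$, which is
Lefschetz by Example \ref{ex:poly}.

Let $n\ge2$. Since the theorem holds for shorter words, Corollary \ref{cor:crossing}
allows us to change the sign of any letter of $\beta$. So we may assume that $\beta$
is positive and, by Proposition \ref{prop:braid}, that it has one of the two forms in
Lemma \ref{lem:word} with $m=n-1$. If it has a subword $\sigma_r\sigma_r$, we change
this to $\sigma_r\sigma_r^{-1}$ and cancel the pair by Proposition \ref{prop:braid},
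which leaves a shorter word. If it contains $\sigma_{n-1}$ at most once, then
Proposition \ref{prop:stabilization} reduces the claim to $n-1$ strands.
\end{proof}

\begin{corollary}
The operator $F$ extends to an action of $\mathfrak{sl}_2$ on $\HY(\beta)$ in which
$\HY_{i,2j,k}(\beta)$ has weight $j$. For each component $\gamma$, the operators
$x_\gamma,y_\gamma$ transform as the standard representation.
\end{corollary}

\begin{proof}
The first claim restates Theorem \ref{thm:lefschetz}. By \eqref{eq:Fxy}, the
multiplication map $\langle x_\gamma,y_\gamma\rangle\otimes\HY(\beta)\to\HY(\beta)$
commutes with $F$ and preserves weights. Such a map between sums of
finite-dimensional representations is equivariant, because a highest weight vector of
weight zero in a finite-dimensional representation is invariant.
\end{proof}

\subsection{Knots}

Let $K$ be a knot, presented as the closure of $\beta$. Its reduced homology
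$\oHHH(K)$ is the homology of the complex $\overline C$ which is defined like
$C=\HH(T_\beta)(1-n)$, but with $R$ replaced by the subring generated by the
differences $x_r-x_s$ \cite{Kh}. We omit the overall shifts of the Hochschild and
homological gradings, since they have no effect on Theorem \ref{thm:symmetry}. The
element $\bar x=(x_1+\dots+x_n)/n$ is symmetric, so it splits off from all the
bimodules, and $C=\overline C\otimes\C[\bar x]\otimes\Lambda(\theta)$.

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
Let $\gamma$ be the only component. By Theorem \ref{thm:lefschetz} and Lemma
\ref{lem:koszul}, the complex $\Kos(\CY(\beta);x_\gamma,y_\gamma)$ is Lefschetz. By
\eqref{eq:quotient} it is quasi-isomorphic to the cone of $x_\gamma$ on $C$. Every
$x_r$ is homotopic to $x_\gamma$ by \eqref{eq:path}, so this cone is isomorphic to
the cone of $\bar x$, whose homology is $\oHHH(K)\otimes\Lambda(\theta)$. Thus the
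numbers
\[
\dim\oHHH_{i,j,k}(K)+\dim\oHHH_{i-1,j,k}(K)
\]
have the required symmetry. The Hochschild grading is bounded below, so the theorem
follows by induction on $i$.
\end{proof}

\begin{thebibliography}{GHM}

\bibitem[DGR]{DGR} N. Dunfield, S. Gukov, J. Rasmussen, \emph{The superpolynomial for
knot homologies}, Experiment. Math. \textbf{15} (2006), 129--159.

\bibitem[GL]{GL} P. Galashin, T. Lam, \emph{Positroids, knots, and $q,t$-Catalan
numbers}, arXiv:2012.09745.

\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of
Khovanov-Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678. Numbering as
in arXiv:1712.03938.

\bibitem[GHM]{GHM} E. Gorsky, M. Hogancamp, A. Mellit, \emph{Tautological classes and
symmetry in Khovanov-Rozansky homology}, arXiv:2103.01212.

\bibitem[GM]{GM} E. Gorsky, A. Mellit, \emph{Tautological classes for $(n,n+1)$ torus
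knots}, arXiv:2601.16877.

\bibitem[Jon]{Jones} V. F. R. Jones, \emph{Hecke algebra representations of braid
groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem[Kho]{Kh} M. Khovanov, \emph{Triply-graded link homology and Hochschild
homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

\bibitem[KR]{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link
homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

\bibitem[Mel]{Mellit} A. Mellit, \emph{Cell decompositions of character varieties},
arXiv:1905.10685.

\bibitem[OR]{OR} A. Oblomkov, L. Rozansky, \emph{Soergel bimodules and matrix
factorizations}, arXiv:2010.14546.

\bibitem[OS]{OS} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks and knot
invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[Pop]{Pop} D. Popovi\'c, \emph{Khovanov-Rozansky homology over
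$\mathbb{F}[U,V]$}, arXiv:2608.29986.

\bibitem[Ras]{Ras} J. Rasmussen, \emph{Some differentials on Khovanov-Rozansky
homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem[Rou]{Rouquier} R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and
braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem[San]{Sano} T. Sano, \emph{A $y$-ification of Khovanov homology},
arXiv:2602.17435.

\end{thebibliography}

\end{document}
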